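# Sharp scattering for the mass-critical NLS with arbitrary confinement in one direction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Schrödinger equation with nonlinearity $\pm|u|^{4/d}u$, with $d$ free directions and one confined direction. For every $d\ge1$ and every confining potential, all finite-energy solutions of the defocusing equation scatter. In the focusing case we prove scattering below a sharp ground-state threshold. This contains the theorem of Cheng, Guo, Guo, Liao and Shen ($d=2$, harmonic potential, defocusing) and solves the focusing problem they left open.

## 1. Introduction

Let $d\ge1$ and $\mu=\pm1$. Consider
$$i\partial_tu+\Delta_yu-Hu=\mu|u|^{4/d}u,\qquad H=-\partial_x^2+V(x),\qquad (y,x)\in\mathbb R^d\times\Omega. \tag{1.1}$$
The potential $V$ is real and bounded below, and one of the following holds:

- $\Omega=\mathbb R$, $V\in L^1_{\rm loc}$, and $V(x)\to\infty$ as $|x|\to\infty$.
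- $\Omega$ is a circle, or a bounded interval with Dirichlet or Neumann conditions, and $V\in L^1$.

The operator $H$, defined by its quadratic form, has compact resolvent. Fix any $\omega>-\inf\operatorname{spec}H$. Put $A=H+\omega$, $\alpha=4/d$ and $q=2+\alpha$. On the energy space $\Sigma=\{u:\nabla_yu,\ A^{1/2}u\in L^2\}$ define
$$E(u)=\tfrac12\|\nabla_yu\|_{L^2}^2+\tfrac\mu q\|u\|_{L^q}^q,\qquad T(u)=\tfrac12\|A^{1/2}u\|_{L^2}^2,\qquad S=E+T .$$
Thus $S$ is the energy plus $\omega/2$ times the mass. A solution *scatters* if it is global and $e^{-it(\Delta_y-H)}u(t)$ converges in $\Sigma$ as $t\to\pm\infty$.

**Theorem 1.** Let $u_0\in\Sigma$.

1. If $\mu=1$, then (1.1) has a unique solution $u\in C(\mathbb R;\Sigma)$ with $u(0)=u_0$, and it scatters.
2. Let $\mu=-1$ and $m=\inf\{S(u):u\in\Sigma\setminus\{0\},\ E(u)=0\}$. Then $m>0$. The conclusion of (1) holds if $S(u_0)<m$ and $E(u_0)\ge0$.
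3. Part (2) is sharp. If $S(u_0)<m$ and $E(u_0)<0$, the solution scatters in neither time direction. There is a standing wave $e^{i\omega t}\Phi$ with $S(\Phi)=m$ and $E(\Phi)=0$.

In (1) and (2), $\|A^{1/2}u\|_{L^q_{t,y}L^2_x}\le C(S(u_0))$.

### Previous results

For powers strictly between $4/d$ and $4/(d-1)$, defocusing scattering results are in [ACS, CG, TV]. In that range, the focusing threshold for $V=x^2$ was found in [AC] for $d\le4$ and in [LMSZ] for higher dimensions.

At the endpoint $4/d$, the best results I know are the following.

- For $V=x^2$ and $\mu=1$, scattering was proved for $d=2$ in [CGGLS] and for $d=1$ in [MSZZZ]. Both papers pose the focusing problem as open, each in its Remark 1.4.
- For the circle with $V=0$ and $\mu=1$, scattering was proved for $d=2$ in [CGYZ] and for $d=1$ in [CGZ].
- The focusing cubic equation on $\mathbb R^2\times\mathbb T$ is treated in [CGHY, L], with a sharp threshold in [L].

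### What is new

To my knowledge, Theorem 1 is new in three respects.

- It gives the sharp focusing threshold for harmonic confinement, including the three-dimensional cubic equation.
- It covers all $d\ge3$, where the nonlinearity is not a polynomial. This is new for both signs, even for $V=x^2$ or the circle.
- It allows arbitrary confining potentials, with no assumption on smoothness, growth rate or resonances.

We do not treat two confined directions or data below the energy space.

### Method and credit

The compactness scheme follows [KM, TVZ, KTV], and the resonant limit follows [HP, CGGLS]. The division into two cases according to $\int N(t)^3dt$, and the smoothing of $N(t)$ in §5, are ideas of Dodson [D1, D2].

The main new step is Proposition 4.4, which replaces Dodson's long-time Strichartz estimates and needs only a Lipschitz bound on the nonlinearity. We bound frequency fluxes by increments, as in [CET]. We use a directional interaction functional, an idea from [PV, T] which [SZ] also use with band-limited weights. A related high-frequency Duhamel estimate for finite defocusing cubic systems on $\mathbb R^2$ appears in [N]. No large-data scattering theorem is assumed.

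### Quoted tools

Besides textbook facts, we use the following. The first three hold for Hilbert-valued functions with the same proofs.

- **Strichartz estimates** [KT], homogeneous and inhomogeneous, for $2/p+d/r=d/2$, $p\ge2$, $(p,r,d)\ne(2,\infty,2)$.
- **Local smoothing** [CS]: $e^{it\Delta}$ maps $L^2$ to $L^2_{t,\rm loc}H^{1/2}_{y,\rm loc}$.
- **The Christ–Kiselev lemma** [CK]: if an integral operator is bounded from $L^{p_1}_tX_1$ to $L^{p_2}_tX_2$ with $p_1<p_2$, so is its retarded truncation.
- **Inverse Strichartz** [MV, CKe, BV]. Call
$$g\phi(y)=\lambda^{-d/2}e^{i\theta+i\xi\cdot y}\phi((y-y_0)/\lambda)$$
a *symmetry*, with scale $\lambda$, frequency $\xi$ and centre $y_0$. Suppose $\phi_n$ is bounded in $L^2(\mathbb R^d)$ and $e^{it\Delta}\phi_n\not\to0$ in $L^q_{t,y}$. Then, for some symmetries $g_n$ and times $s_n$, a subsequence of $g_n^{-1}e^{is_n\Delta}\phi_n$ has a nonzero weak limit.

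## 2. Preliminaries

Multiplying $u$ by $e^{-i\omega t}$, we replace $H$ by $A$ in (1.1). Write $\nabla=\nabla_y$ and $\Delta=\Delta_y$. Set $m=\infty$ if $\mu=1$.

For $s=0,1$, let $\mathcal H^s=D(A^{s/2})$, with norm $|a|_s=\|A^{s/2}a\|_{L^2(\Omega)}$. Let $\|\cdot\|_s$ be the norm of $L^2\mathcal H^s=L^2(\mathbb R^d;\mathcal H^s)$, and put
$$Z^s(I)=L^q(I\times\mathbb R^d;\mathcal H^s).$$
If $\Pi_k$ projects onto the first $k$ eigenfunctions of $A$, then $1-\Pi_k\to0$ in norm from $\mathcal H^1$ to $\mathcal H^0$.

Fix a smooth radial $\chi$ with $0\le\chi\le1$, equal to $1$ on $|\xi|\le1$ and to $0$ on $|\xi|\ge2$. Put $P_K=\chi(-i\nabla/K)$ and $Q_K=1-P_K$.

### 2.1. Variational facts

Since $|a|_1^2\sim\int|a'|^2+(1+|V|)|a|^2$, the space $\mathcal H^1$ is an algebra, and
$$\|a\|_{L^\infty(\Omega)}^2\lesssim|a|_0|a|_1. \tag{2.1}$$
Apply Hölder's inequality, and then Gagliardo–Nirenberg to the function $|u|_0$ of $y$:
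$$\|u\|_{L^q}^q\lesssim\|u\|_1^{2/d}\,\big\||u|_0\big\|_{L^{2(d+1)/(d-1)}}^{2+2/d}\lesssim\|\nabla u\|_0^2\,(\|u\|_0\|u\|_1)^{2/d}. \tag{2.2}$$
By density and dispersion in $y$, it follows that $\|e^{it(\Delta-A)}\phi\|_{L^q}\to0$ as $|t|\to\infty$, for every $\phi\in\Sigma$.

Let $\mu=-1$. Every $u\ne0$ has a positive multiple with $E=0$. Hence $m$ is the best constant in
$$\tfrac1q\|u\|_{L^q}^q\le\tfrac12\,(T(u)/m)^{2/d}\,\|\nabla u\|_0^2, \tag{2.3}$$
and $m>0$ by (2.2). In particular $T\le m$ implies $E\ge0$.

On $\{S<m\}$, therefore, $T\neq m$, and $E\ge0$ is equivalent to $T<m$. By conservation of $S$ (Lemma 2.1), the flow preserves both alternatives $T<m$ and $T>m$. In the first, $T\le S$ and the solution is bounded in $\Sigma$. These two bounds are immediate when $\mu=1$.

**Proof of Theorem 1(3).** If $S<m<T$, then $E(u(t))<S-m<0$ for all $t$. So $\|u(t)\|_{L^q}$ is bounded below, which excludes scattering.

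Now take a minimizing sequence for $m$. After $L^2$-preserving dilations in $y$, we have $\frac12\|\nabla u_n\|_0^2=\frac1q\|u_n\|_{L^q}^q=1$ and $T(u_n)\to m$. By (2.2), $(1-\Pi_k)u_n$ is uniformly small in $L^q$ for large $k$. Thus some eigenfunction coefficient, which is bounded in $H^1(\mathbb R^d)$, does not tend to $0$ in $L^q$. By Lions' nonvanishing lemma, translates of a subsequence converge weakly and almost everywhere to some $u\ne0$.

Put $a=\frac12\|\nabla u\|_0^2$ and $b=T(u)/m$, both in $(0,1]$. The Brezis–Lieb lemma and (2.3) give
$$1\le ab^{2/d}+(1-a)(1-b)^{2/d}.$$
This forces $a=b=1$, so $u$ optimizes (2.3). Its Euler–Lagrange equation is $-\Delta u+\frac2{dm}Au=|u|^\alpha u$. A dilation turns the coefficient of $A$ into $1$ and preserves $T=m$ and $E=0$. This gives $\Phi$. ∎

### 2.2. The resonant system

Let $f(a)=|a|^\alpha a$, pointwise in $x$. For $\lambda<\infty$ put
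$$F_\lambda(t,a)=\mu e^{i\lambda^2tA}f(e^{-i\lambda^2tA}a).$$
Let $\Gamma$ be the strong closure of $\{e^{-i\tau A}:\tau\in\mathbb R\}$. It is a compact group of diagonal operators, unitary on both $\mathcal H^s$. Using its Haar probability measure, define
$$F_\infty(a)=\mu\int_\Gamma\gamma^{-1}f(\gamma a)\,d\gamma,\qquad G(a)=\frac\mu q\int_\Gamma\|\gamma a\|_{L^q(\Omega)}^q\,d\gamma .$$
By Kronecker–Weyl equidistribution, $F_\lambda(\cdot,a)\rightharpoonup F_\infty(a)$ as $\lambda\to\infty$. We consider
$$(i\partial_t+\Delta)v=F_\lambda(t,v). \tag{NLS$_\lambda$}$$
A function $u$ solves (1.1) exactly when $e^{itA}u$ solves $(\mathrm{NLS}_1)$. For $V=x^2$, $d=2$ and $\mu=1$, $(\mathrm{NLS}_\infty)$ is the system (DCR) of [CGGLS].

**Theorem 2.** If $\phi\in L^2\mathcal H^1$ and $T(\phi)<m$, the solution of $(\mathrm{NLS}_\infty)$ with datum $\phi$ is global, satisfies $\|v\|_{Z^1(\mathbb R)}\le C(T(\phi))$, and scatters in $L^2\mathcal H^1$.

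By (2.1) and the chain rule, uniformly in $\lambda\le\infty$ and $t$,
$$|F_\lambda(a)|_s\lesssim(|a|_0|a|_1)^{\alpha/2}|a|_s\qquad(s=0,1), \tag{2.4}$$
$$|F_\lambda(a)-F_\lambda(b)|_s\lesssim(|a|_1^\alpha+|b|_1^\alpha)|a-b|_s. \tag{2.5}$$
Here (2.5) holds for $s=0$. It also holds for $s=1$ if $d\le2$, because $f$ is then a polynomial in $a,\bar a$.

The map $F_\infty$ commutes with constant phases and with conjugation. Moreover,
$$G'(a)b=\operatorname{Re}\langle F_\infty(a),b\rangle_0,\qquad\langle F_\infty(a),a\rangle_0=qG(a),\qquad\operatorname{Im}\langle F_\infty(a),a\rangle_1=0. \tag{2.6}$$
For the last identity, differentiate $G(e^{-i\tau A}a)=G(a)$ when $a$ is a finite sum of eigenfunctions. Then pass to the limit: by (2.4) and (2.5), $F_\infty$ is continuous from $\mathcal H^1$ to weak $\mathcal H^1$.

**Lemma 2.1 (local theory).** The following hold uniformly in $\lambda\le\infty$.

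(a) Data in $L^2\mathcal H^1$ have a unique maximal solution in $C_tL^2\mathcal H^1\cap Z^1_{\rm loc}$. It conserves $\|v\|_0$, and also $\|v\|_1$ if $\lambda=\infty$.

(b) If $\sup_I\|v\|_1+\|v\|_{Z^0(I)}\le B$, then each $\mathcal H^1$-valued Strichartz norm of $v$ on $I$ is at most $C(B)$, and $e^{-it\Delta}v$ converges in $L^2\mathcal H^1$ at the ends of $I$. If $\nabla v(t_0)\in L^2\mathcal H^0$, then $\nabla v$ has finite $\mathcal H^0$-valued Strichartz norms and the corresponding limits.

(c) If $\|v(0)\|_1\le B$ and $\|e^{it\Delta}v(0)\|_{Z^0(I)}\le\eta\le\eta_0(B)$, where $0\in I$, then $v$ exists on $I$ and $\|v\|_{Z^0(I)}\le2\eta$.

(d) Let $v$ be a solution, and let $\tilde v$ solve the equation with error $e$. If both have $Z^1(I)$ norm at most $B$, then
$$\|v-\tilde v\|_{Z^0(I)\cap L^\infty_tL^2\mathcal H^0}\le C(B)\big(\|(v-\tilde v)(t_0)\|_0+\|e\|_{L^{q'}_{t,y}\mathcal H^0}\big).$$

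(e) For data in $\Sigma$, (1.1) conserves $S$, and $(\mathrm{NLS}_\infty)$ conserves $\frac12\|\nabla v\|_0^2+\int G(v)\,dy$. Solutions of (1.1) are unique in $C_t\Sigma$.

*Proof.* Since $(1+\alpha)/q=1/q'$, Strichartz and (2.4)–(2.5) give a contraction on a small ball of $Z^1$ with the $Z^0$ metric. With (2.6), this proves (a). The same estimates give
$$\|v\|_{Z^s}\le\|e^{i(t-t_0)\Delta}v(t_0)\|_{Z^s}+C(\|v\|_{Z^0}\|v\|_{Z^1})^{\alpha/2}\|v\|_{Z^s}.$$
Continuity and subdivision of $I$ yield (c) and the first part of (b). Using (2.5) on intervals with small $Z^1$ norm gives (d). Applying (d) to translates of $v$ bounds $\nabla v$, and Strichartz then completes (b).

For (e), write either equation as $i\partial_tu=\mathcal Lu+\mathcal N(u)$, with $\mathcal L=-\Delta+A$ or $-\Delta$. Let $J=P_K\Pi_k$. Up to sign, the time derivative of the functional evaluated at $Ju$ is
$$\operatorname{Im}\langle\mathcal LJu+\mathcal N(Ju),R_J\rangle,\qquad R_J=J\mathcal N(u)-\mathcal N(Ju).$$
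Let $K,k\to\infty$ on a compact time interval. Then $\nabla Ju$ and $A^{1/2}Ju$ converge in $Z^0$, while $\nabla R_J$ and $A^{1/2}R_J$ tend weakly to $0$ in its dual. Also $u\in L^{q^2/2}_{t,y}\mathcal H^0$, by (b) and Sobolev embedding with $d/(d+2)$ derivatives. With (2.1), this shows that $\mathcal N(Ju)$ is bounded and $R_J\to0$ in $L^2_{t,y}\mathcal H^0$. Conservation follows.

Finally, if $u\in C_t\Sigma$, then $\|u\|_{L^\infty_x}^\alpha\in L^\infty_{t,\rm loc}L_y^{(d+1)/2}$, as in (2.2). Strichartz with the pair $(\frac{2(d+1)}d,\frac{2(d+1)}{d-1})$ gives uniqueness on short intervals. ∎

## 3. Reduction to compact solutions

A symmetry $g$ of scale $\lambda$ acts on spacetime functions by
$$(\tilde gv)(t)=e^{it\Delta}ge^{-it\Delta/\lambda^2}v(t/\lambda^2).$$
This is a composition of a dilation, a translation, a phase and a Galilean boost. It preserves $Z^s$ norms. It maps solutions of $(\mathrm{NLS}_\lambda)$ to solutions of $(\mathrm{NLS}_1)$, and preserves $(\mathrm{NLS}_\infty)$. If $g_n$ leaves every compact set of symmetries, then $g_n\rightharpoonup0$.

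We pass to subsequences without comment.

**Lemma 3.1.** Let $\lambda_n\equiv\lambda=1$, or let $\lambda_n\to\lambda=\infty$, allowing $\lambda_n=\infty$. Suppose $v_n$ is bounded in $L^\infty_tL^2\mathcal H^1\cap Z^1(\mathbb R)$ and
$$(i\partial_t+\Delta)v_n=1_{I_n}F_{\lambda_n}(t,v_n)$$
for intervals $I_n\to I$. Then there is a solution $v$ of the corresponding equation with $1_IF_\lambda$ such that:

(a) $v_n\to v$ in $L^2_{\rm loc}(\mathbb R^{1+d};\mathcal H^0)$.

(b) Whenever $\tau_n\to\tau\in[-\infty,\infty]$, we have $e^{-i\tau_n\Delta}v_n(\tau_n)\rightharpoonup\lim_{t\to\tau}e^{-it\Delta}v(t)$.

(c) If the convergence in (b) is strong in $L^2\mathcal H^0$ for one sequence $\tau_n$, then $v_n\to v$ in $Z^0(\mathbb R)$. If one limit in (b) is zero, then $v=0$.

*Proof.* For $\psi\in L^2\mathcal H^0$, the increment of $\langle e^{-it\Delta}v_n,\psi\rangle$ over an interval $J$ is $O(\|e^{it\Delta}\psi\|_{Z^0(J)})$. Arzelà–Ascoli on $[-\infty,\infty]$ gives $v$ and (b).

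Local smoothing and Christ–Kiselev bound $v_n$ locally in $L^2_tH^{1/2}_y\mathcal H^0$. So $(1-P_K\Pi_k)v_n$ is uniformly small in $L^2_{\rm loc}$ for large $K,k$. By (b), $P_K\Pi_kv_n$ converges pointwise and boundedly. This proves (a).

By (a) and (2.5), $F_{\lambda_n}(v_n)-F_{\lambda_n}(v)\to0$ in $L^1_{\rm loc}$. Approximating $v$ in $Z^1$ by step functions shows that $F_{\lambda_n}(v)\rightharpoonup F_\lambda(v)$. Hence $v$ solves the limit equation. It therefore conserves mass, and $e^{-it\Delta}v$ is strongly continuous on $[-\infty,\infty]$.

If one sequence in (b) converges strongly, the masses converge, so all such sequences converge strongly. Thus $v_n\to v$ in $L^\infty_tL^2\mathcal H^0$. Interpolation with a Strichartz norm of time exponent below $q$ gives convergence in $Z^0$. The last assertion follows from mass conservation. ∎

We treat two problems together.

- **(R)** is $(\mathrm{NLS}_\infty)$, with *level* $T$ and $U(t)=e^{it\Delta}$.
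- **(N)** is (1.1) in $\Sigma$, with *level* $S$ and $U(t)=e^{it(\Delta-A)}$.

A solution is *admissible* if both $T$ and its level are less than $m$. Along such a solution, $T$ is at most the level.

Let $m_c$ be the supremum of those $m'<m$ for which admissible maximal solutions of level at most $m'$ have uniformly bounded $Z^0$ norms. By Lemma 2.1, $m_c>0$, and Theorems 1 and 2 follow once we show $m_c=m$ for both problems.

Assume $m_c<m$. A sequence of admissible solutions is *critical* if its levels are at most $m_c+o(1)$ and its $Z^0$ norms on both $t\ge0$ and $t\le0$ tend to infinity. Infinite norms are allowed. Critical sequences exist by time translation.

**Proposition 3.2.** For a critical sequence $u_n$, there are symmetries $g_n$ with $g_n^{-1}u_n(0)\to\phi$ in $L^2\mathcal H^1$. In (N), either the $g_n$ are translations or their scales tend to infinity. The solution with datum $\phi$ has infinite $Z^0$ norm in both time directions. Here the equation is (1.1) in the translation case of (N), and $(\mathrm{NLS}_\infty)$ otherwise.

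*Proof.* **Extracting a profile.** By Lemma 2.1(c), $\|U(t)u_n(0)\|_{Z^0}\gtrsim1$. The same holds for $\Pi_ku_n(0)$, for a fixed large $k$. Inverse Strichartz, applied to one coefficient, gives
$$g_n^{-1}U(s_n)u_n(0)\rightharpoonup\phi\ne0\quad\text{in }L^2\mathcal H^1.$$
In (N), the scales $\lambda_n$ are bounded below and the frequencies $\xi_n$ are bounded. Otherwise $g_n\psi\to0$ in $H^{-1}_y$ for test functions $\psi$, and the bound on $\nabla u_n$ would give $\phi=0$. So we may assume that either the $g_n$ are translations, or $\lambda_n\to\infty$ and $\xi_n$ converges.

In the latter case put $\phi_n=P_{\sqrt{\lambda_n}}\phi$. In all other cases put $\phi_n=\phi$. Let $a_n,b_n$ be the solutions with data
$$a_n(0)=U(-s_n)g_n\phi_n,\qquad b_n(0)=u_n(0)-a_n(0).$$

**Splitting the level.** At time zero, weak convergence gives $T(u_n)=T(a_n)+T(b_n)+o(1)$. In (N) the same holds for $S$, for the following reasons.

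If $\lambda_n\to\infty$, then $g_n^{-1}\Delta g_n\phi_n=(i\xi_n+\lambda_n^{-1}\nabla)^2\phi_n$ converges strongly, so the gradient terms split. Also $\|a_n(0)\|_{L^q}\to0$, by (2.2) applied to $e^{-i\xi_n\cdot y}a_n(0)$.

In the translation case, the weak convergence holds in $\Sigma$. The $L^q$ terms split by dispersion if $|s_n|\to\infty$, and by Brezis–Lieb if $s_n$ converges.

For large $n$, both pieces have $T<m$, so their levels are at least their values of $T$. Hence both are admissible.

**The remainder vanishes.** Suppose $\|b_n(0)\|_1\gtrsim1$. Both levels then stay below $m_c$ by a fixed amount. So $a_n$ and $b_n$ are global and bounded in $Z^1(\mathbb R)$.

Put $\tilde a_n=\tilde g_n^{-1}[e^{itA}a_n(s_n+t)]$, omitting $e^{itA}$ in (R), and define $\tilde b_n$ likewise. With $\tau_n=-s_n/\lambda_n^2$,
$$e^{-i\tau_n\Delta}\tilde a_n(\tau_n)=\phi_n\to\phi,\qquad e^{-i\tau_n\Delta}\tilde b_n(\tau_n)\rightharpoonup0.$$
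By Lemma 3.1, $\tilde a_n$ converges in $Z^0$ and $\tilde b_n\to0$ locally. By dominated convergence, $\min(|\tilde a_n|_0,|\tilde b_n|_0)\to0$ in $L^q_{t,y}$. Now (2.5) gives
$$|F_\lambda(a+b)-F_\lambda(a)-F_\lambda(b)|_0\lesssim(|a|_1^\alpha+|b|_1^\alpha)\min(|a|_0,|b|_0).$$
So $a_n+b_n$ solves the equation with error $o(1)$ in $L^{q'}_{t,y}\mathcal H^0$. Choose an interval starting at $0$ on which $\|u_n\|_{Z^0}=\|a_n+b_n\|_{Z^0(\mathbb R)}+1$. On it, Lemma 2.1(b),(d) give $\|u_n-a_n-b_n\|_{Z^0}\to0$, a contradiction. Hence $\|b_n(0)\|_1\to0$.

**Conclusion.** If $\tau_n\to\pm\infty$, the linear evolution of $u_n(0)$ tends to zero in $Z^0$ on a half-line. This contradicts Lemma 2.1(c). So we may assume that $\tau_n$ converges, and that $e^{is_nA}$ converges strongly. After changing $\phi$ and the centres and phases of $g_n$, we get $g_n^{-1}u_n(0)\to\phi$.

Suppose the limit solution had finite forward $Z^0$ norm $B$. Take intervals $I_n$ starting at $0$ on which the transformed $u_n$ have norm $B+1$, and extend them by the free flow. Lemma 3.1(c) and uniqueness give $B+1\le B$. The backward direction is identical. ∎

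**Proposition 3.3.** If $m_c<m$ in (R), there is a nonzero solution $v$ on $[0,\infty)$ with $T(v)\le m_c$ and the following properties. There are a partition into intervals $I_j=[t_j,t_{j+1})$ and symmetries $g_j$, of scale $1/N_j$ and frequency $\xi_j$, such that
$$|I_j|=N_j^{-2},\qquad N_j\le1,\qquad N_{j+1}\sim N_j,\qquad|\xi_{j+1}-\xi_j|\lesssim N_j. \tag{3.1}$$
The *normalized pieces* $\tilde g_j^{-1}v(t_j+\cdot)$, on $[0,1]$, are precompact in $C_tL^2\mathcal H^1\cap Z^0$ and bounded in $Z^1$.

*Proof.* Let $\mathcal C$ be the set of data with $T\le m_c$ whose solutions have infinite $Z^0$ norm in both directions. It is invariant under symmetries, conjugation and the flow. By Proposition 3.2 it is nonempty and sequentially compact modulo symmetries.

Put $\nu(\phi)=|\int\phi\,e^{-|y|^2}dy|_0$. The function $\sup_g\nu(g\phi)$ is continuous, invariant and positive on $\mathcal C$, so it is at least some $2c>0$. Thus $\mathcal C_0=\mathcal C\cap\{\nu\ge c\}$ meets every orbit. Since divergent symmetries tend weakly to zero, $\mathcal C_0$ is compact. After a fixed dilation of $\mathcal C_0$, its solutions exist on $[0,1]$.

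By Lemma 2.1(b),(d) and conservation of $\|\cdot\|_1$, solutions depend continuously on their data in $C_tL^2\mathcal H^1\cap Z^0$, on compact parts of the lifespan.

For each $\phi\in\mathcal C$ choose $g$ with $\phi\in g\mathcal C_0$, and let $1/N(\phi)$ be its scale. Compactness shows that $N$ is determined up to a uniform factor. It also shows that $\phi_n\to\phi$ implies $N(\phi_n)\sim N(\phi)$ for large $n$.

Take a solution with data in $\mathcal C$, and compact intervals on which its $Z^0$ norm tends to infinity. In each interval choose a time where $N$ is at least half its supremum there. By time reversal, we may assume that the norm to the right of this time tends to infinity. Normalize the values at these times into $\mathcal C_0$ and take a limit. By continuous dependence, the resulting solution $v$ satisfies $N(v(t))\lesssim1$ for $t\ge0$.

Set $t_0=0$, write $v(t_j)\in g_j\mathcal C_0$, and put $t_{j+1}=t_j+N_j^{-2}$. Compactness of $\mathcal C_0$ and of its image under the time-one flow gives the stated properties, after one final dilation. ∎

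## 4. The long-time estimate

Fix $v$ as in Proposition 3.3. Write $M=\|v\|_0^2$ and $F=F_\infty(v)$. On $I_j$ put $N(t)=N_j$ and $\xi(t)=\xi_j$. Constants may depend on the compact family of normalized pieces. This section does not use $N_j\le1$, so we may dilate and apply Galilean boosts freely.

In this section $|\cdot|=|\cdot|_s$ and $\|\cdot\|=\|\cdot\|_s$, where
$$s=1,\quad W=|v|_1^\alpha\quad(d\le2);\qquad\qquad s=0,\quad W=(|v|_1^*)^\alpha\quad(d\ge3).$$
The star denotes the Hardy–Littlewood maximal function in $y$. With this choice of $s$, (2.5) holds and $\operatorname{Im}\langle F,v\rangle_s=0$. Define
$$\|z\|_{Y(I)}^2=\sup_{h\in\mathbb R^d}\int_I\!\int W(t,y+h)|z(t,y)|^2\,dy\,dt.$$
If $|z_1|\le\nu*|z_2|$ for a time-independent positive measure $\nu$, then $\|z_1\|_Y\le\nu(\mathbb R^d)\|z_2\|_Y$. Hölder's inequality gives $\|z\|_{Y(I_j)}\lesssim\|z\|_{Z^s(I_j)}$, and in particular $\|v\|_{Y(I_j)}\lesssim1$.

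Let $P_K^t,Q_K^t$ be the multipliers $P_K,Q_K$ recentred at $\xi(t)$. Let $\kappa_K(h)=cK^d\langle Kh\rangle^{-d-3}$, normalized to have integral one. Define
$$W_K=W+\kappa_K*W,\qquad\delta_hz(y)=e^{-ih\cdot\xi(t)}z(y+h)-z(y),$$
$$D_K(t)=\iint\kappa_K(h)W_K(y)|\delta_hv(y)|^2\,dh\,dy,$$
$$D_K(I)=\int_ID_K(t)\,dt,\qquad B_K(I)=\|Q_K^tv\|_{Y(I)}^2.$$
The quantities $D_K$ and $B_K$ are Galilean invariant, and $D_K\sim D_{K'}$ when $K\sim K'$. Also $(\kappa_K*|v|_1)^\alpha\lesssim W_K$, by Jensen's inequality if $d\le2$ and by the maximal function bound if $d\ge3$.

Consider an operator $\mathcal Tz=c'z+\int k(h)z(\cdot+h)\,dh$ with $|k|\lesssim\kappa_K$, whose symbol vanishes at $\xi(t)$. Then $\mathcal Tz=\int k(h)e^{ih\cdot\xi(t)}\delta_hz\,dh$. By phase invariance and (2.5),
$$|\delta_hF(y)|\lesssim(W(y)+W(y+h))\,|\delta_hv(y)|. \tag{4.1}$$
Cauchy–Schwarz in $h$, together with $|\delta_hv(y)|=|\delta_{-h}v(y+h)|$, gives
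$$\int W_K|\mathcal Tv|^2\,dy+\int W_K^{-1}|\mathcal TF|^2\,dy\lesssim D_K(t). \tag{4.2}$$

**Lemma 4.1 (flux bounds).** Suppose $|\xi(t)|\le K/10$. Put $w=P_Kv$ and $\mathcal E=P_KF-F_\infty(w)$. Then
$$K^{-2}\int W_K|(\nabla-i\xi(t))w|^2+\int W_K^{-1}|\mathcal E|^2\lesssim D_K(t). \tag{4.3}$$
If $b$ is real and bounded, with Fourier support in $|\xi|\le K/2$, then for the inner product of $\mathcal H^0$ or of $\mathcal H^s$,
$$\Big|\int b\operatorname{Im}\langle\mathcal E,w\rangle\Big|=\Big|\int b\operatorname{Im}\langle P_KF,w\rangle\Big|\lesssim\|b\|_\infty D_K(t). \tag{4.4}$$

*Proof.* By (2.5), $|\mathcal E|\lesssim|Q_KF|+W_K|Q_Kv|$. So (4.3) follows from (4.2), applied to $Q_K$ and to $K^{-1}(\nabla-i\xi(t))P_K$.

The equality in (4.4) follows from (2.6), which also gives
$$\operatorname{Im}\langle P_KF,w\rangle=\operatorname{Im}\big[\langle Q_KF,Q_Kv\rangle-\langle Q_KF,v\rangle-\langle F,Q_Kv\rangle\big].$$
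After integration against $b$, the Fourier supports allow us to replace the unprojected $v$ and $F$ by $Q_{K/8}v$ and $Q_{K/8}F$. Now apply Cauchy–Schwarz and (4.2). ∎

Call a bounded interval $I$ *$(K,\varepsilon)$-calm* if $D_K(I)\le\varepsilon$ and $N(t)\le\varepsilon K$ on $I$. Put $\sigma=10^{-4}/d$.

**Lemma 4.2.** For small $\varepsilon$, the oscillation of $\xi(t)$ on a $(K,\varepsilon)$-calm interval is at most $\sigma K$.

*Proof.* Normalize $K=1$ and $\xi(\inf I)=0$. Let $p(t)=\int\xi\,\chi(\xi)^2|\hat v(t,\xi)|_0^2\,d\xi$ be the momentum of $w=P_1v$. By compactness, $p(t)=M\xi(t)+o(1)$ as $\varepsilon\to0$, as long as $|\xi(t)|\le1/2$.

Since $\operatorname{Re}\langle\nabla w,F_\infty(w)\rangle_0=\nabla G(w)$, we have $p'=2\operatorname{Re}\int\langle\nabla w,\mathcal E\rangle_0$. Write $\nabla=(\nabla-i\xi(t))+i\xi(t)$. Lemma 4.1 gives $|p'|\lesssim D_1(t)$ while $|\xi(t)|\le1/10$.

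The jumps of $\xi$ are $O(\varepsilon)$. So $|\xi(t)|=o(1)$ up to and including the first time at which $|\xi(t)|>1/10$. For small $\varepsilon$ there is no such time, and the lemma follows. ∎

**Lemma 4.3 (smoothing).** For each small $\eta>0$, the following holds for sufficiently small $\varepsilon$. Let $I$ be $(K,\varepsilon)$-calm, with $|\xi(t)|\le\sigma K$ on $I$. Let $\mathcal W=\nu*W$ for a time-independent probability measure $\nu$. Suppose $z\in C(\bar I;L^2\mathcal H^s)$ has Fourier support in $|\xi|\ge K$ and
$$(i\partial_t+\Delta)z=Q_K(\mathcal W^{1/2}\psi),\qquad\psi\in L^2(I\times\mathbb R^d;\mathcal H^s).$$
Then for any $t_*\in\bar I$, with a constant independent of $\eta$,
$$\eta^{-1/2}\|z\|_{Y(I)}+\sup_I\|z\|\lesssim\|z(t_*)\|+\|\psi\|_{L^2}. \tag{4.5}$$

*Proof.* Take $K=1$. The forcing lies in $L^{q'}_{t,y}\mathcal H^s$, so $\|z\|_Y$ is finite. Put $X=\sup_I\|z\|^2+\|z\|_Y\|\psi\|_{L^2}$. For convolutions $\mathcal T,\mathcal T'$ with measures of bounded total variation,
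$$\iint|\mathcal Tz|\,|\mathcal T'(\mathcal W^{1/2}\psi)|\,dy\,dt\lesssim\|z\|_Y\|\psi\|_{L^2}. \tag{4.6}$$

**Step 1: directional interaction.** Decompose $z=\sum z_{L,e}$ over dyadic $L\ge1$ and $e\in\{\pm e_1,\dots,\pm e_d\}$. Use smooth multipliers supported in $\{|\xi|\le2L,\ \xi\cdot e\ge L/(4d)\}$, with kernels uniformly bounded in $L^1$.

Put $k=1/(100d)$ and $w=P_kv$. Fix a real Schwartz function $\varphi\ne0$ on $\mathbb R$ with $\operatorname{supp}\hat\varphi\subset[-k/4,k/4]$. Let $\Theta(r)=\int_{-\infty}^r\varphi^2$. For $r\in\mathbb R$ consider
$$\mathcal I(t)=\iint\Theta((y-y')\cdot e+r)\,|z_{L,e}(y)|^2|w(y')|^2\,dy\,dy'.$$
Then $|\mathcal I|\lesssim X$. Differentiate using the identity
$$\partial_t|z|^2=-2\operatorname{div}\operatorname{Im}\langle\nabla z,z\rangle+2\operatorname{Im}\langle(i\partial_t+\Delta)z,z\rangle.$$
With $\mathbf z=\varphi((y-y')\cdot e+r)\,z_{L,e}(y)\otimes w(y')$, the divergence terms contribute
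$$2\iint\operatorname{Im}\langle e\cdot(\nabla_y-\nabla_{y'})\mathbf z,\mathbf z\rangle\gtrsim L\iint|\mathbf z|^2.$$
The inequality follows from Plancherel's theorem, since $e\cdot(\xi-\xi')\ge L/(4d)-5k/2\ge L/(8d)$ on the Fourier support of $\mathbf z$.

By (4.6), the source term of $z_{L,e}$ contributes $O(X)$ after time integration. The source term of $w$ is tested against
$$b(y')=\int\Theta((y-y')\cdot e+r)|z_{L,e}(y)|^2\,dy.$$
This function is $O(X)$ and has Fourier support in $|\xi|\le k/2$. By (4.4), its contribution is $O(XD_k(I))=O(X)$. Hence $\int_I\iint|\mathbf z|^2\lesssim X/L$, uniformly in $r$.

For $\ell\ge1$ put
$$R_{\ell,e}(t,y)=\int\ell^{-1}\langle(y-y')\cdot e/\ell\rangle^{-2}|w(t,y')|^2\,dy'.$$
The kernel $\ell^{-1}\langle\cdot/\ell\rangle^{-2}$ is at most a constant times its convolution with $\varphi^2$. Averaging in $r$ therefore gives
$$\sup_h\int_I\!\int R_{\ell,e}(t,y+h)|z_{L,e}|^2\lesssim X/L. \tag{4.7}$$

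**Step 2: splitting the weight.** We claim that, for small $\varepsilon$, we have $W\le W^0+W'$ with the following properties:

- $W^0\le\sum_\ell c_\ell R_{\ell,e}$ for every $e$, where the $c_\ell\ge0$ are constants with $\sum c_\ell\lesssim\eta$.
- $W'$ is $O(\eta)$ in $L^{q/\alpha}_{t,y}$ if $d\le2$, and in $L^\infty_tL^{d/2}_y$ if $d\ge3$.

For $d\le2$, take $W^0=C|P^t_\eta v|^\alpha$ and $W'=C|Q^t_\eta v|^\alpha$. If $\eta\le k/4$, then $P^t_\eta v=P^t_\eta w$, so
$$|P_\eta^tv|^2\lesssim\kappa_\eta*|w|^2\lesssim\min(\eta^d,\eta^{d-1}R_{1/\eta,e}).$$
Since $\alpha\ge2$, this gives $W^0\lesssim\eta^{2-d}\eta^{d-1}R_{1/\eta,e}=\eta R_{1/\eta,e}$. By (4.2),
$$\iint(W')^{q/\alpha}\lesssim\iint W_\eta|Q^t_\eta v|^2\lesssim D_\eta(I)\le C_\eta\varepsilon.$$

For $d\ge3$, the normalized functions $W(t)$ are precompact in $L^{d/2}$. Hence there are $\Lambda=\Lambda(\eta)$ and balls $\mathcal B_t$ of radius $\Lambda/N(t)$ such that
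$$W\le\Lambda N(t)^21_{\mathcal B_t}+W',\qquad\|W'(t)\|_{L^{d/2}}\le\eta,\qquad\int_{\mathcal B_t}|v|^2\ge M/2.$$
For small $\varepsilon$ we also have $\int_{\mathcal B_t}|w|^2\ge M/4$. So $R_{\ell,e}\gtrsim_\Lambda N(t)$ on $\mathcal B_t$, for the dyadic $\ell\in[1/N(t),2/N(t))$. Therefore
$$\Lambda N(t)^21_{\mathcal B_t}\le C_\Lambda\sum_{\ell\ge1/\varepsilon,\ \rm dyadic}\ell^{-1}R_{\ell,e}.$$
The coefficients sum to $O(C_\Lambda\varepsilon)$. This proves the claim.

**Step 3: conclusion.** Let $\mathcal X=Z^s$ if $d\le2$, and $\mathcal X=L^2_tL_y^{2d/(d-2)}\mathcal H^s$ if $d\ge3$. For $W^0$, sum the square roots of (4.7) over $L$ and $e$. For $W'$, use Hölder's inequality. This gives
$$\|z\|_Y^2\lesssim\eta\,(X+\|z\|_{\mathcal X}^2). \tag{4.8}$$
The mass identity and (4.6) give $X\lesssim\|z(t_*)\|^2+\|z\|_Y\|\psi\|_{L^2}$. So (4.5) follows once we show
$$\|z\|_{\mathcal X}\lesssim\|z(t_*)\|+\|\psi\|_{L^2}.$$
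For $d\ge3$ this is the endpoint Strichartz estimate, because $\mathcal W$ is bounded in $L^\infty_tL^{d/2}_y$.

For $d\le2$, first apply (4.8) to free solutions. By duality,
$$\Big\|\int_Ie^{-it\Delta}Q_1(\mathcal W^{1/2}\psi)\,dt\Big\|\lesssim\|\psi\|_{L^2}.$$
Since $q>2$, Strichartz and Christ–Kiselev give the required bound. ∎

Below, a sum over $L\le K$ runs over $L=K,K/2,K/4,\dots$

**Proposition 4.4.** There is a bounded nondecreasing function $\varpi$, with $\varpi(0+)=0$, such that for all $K>0$ and all $I=[t_{j_0},t_{j_1})$,
$$\sum_{L\le K}\Big(\frac LK\Big)^{3/2}\big(D_L(I)+B_L(I)\big)\lesssim\sum_{j_0\le j<j_1}\Big(\frac{N_j}K\Big)^{3/2}+\varpi\Big(\frac{N_{j_1-1}}K\Big).$$

*Proof.* **Bounding $D$ by $B$.** We have $P^t_Kv=\sum_{L\le K}(P^t_L-P^t_{L/2})Q^t_{L/4}v$. The kernel of $\delta_h(P^t_L-P^t_{L/2})$ has time-independent modulus and $L^1$ norm $O(|h|L)$. Hence
$$\|\delta_hP_K^tv\|_{Y(I)}\lesssim|h|\sum_{L\le K}L\,B_L(I)^{1/2}. \tag{4.9}$$
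Also $\|\delta_hQ^t_Kv\|_Y\le2B_K^{1/2}$ and $D_K(I)\le2\int\kappa_K(h)\|\delta_hv\|_Y^2\,dh$. By Cauchy–Schwarz,
$$D_K(I)\lesssim\sum_{L\le K}(L/K)^{7/4}B_L(I). \tag{4.10}$$

**Bounding $B$ by $D$.** By compactness, there is a bounded nondecreasing $\varpi_0$ with $\varpi_0(0+)=0$ and
$$\|Q_L^tv(t)\|^2\le\varpi_0(N(t)/L).$$
This also holds for left limits in $t$. Given $\eta$, take $\varepsilon$ as in Lemmas 4.2 and 4.3. Then take $\varepsilon'\le\varepsilon$ with $\varpi_0(\varepsilon')\le\varepsilon$.

Remove from $I$ the intervals $I_j$ with $N_j>\varepsilon'L$, and let $n_L$ be their number. They contribute $O(n_L)$ to $B_{4L}(I)$. Cut each remaining component into intervals $J$ with $D_L(J)=\varepsilon$, allowing one interval per component with a smaller value.

Each $J$ is $(L,\varepsilon)$-calm. Apply a boost so that $\xi(\sup J-)=0$. By Lemma 4.2, $|\xi(t)|\le\sigma L$ on $J$, so $Q^t_{4L}=Q^t_{4L}Q_L$. Apply Lemma 4.3 to $Q_Lv$ with $t_*=\sup J$. Its forcing is $Q_L(Q_{L/2}F)$, so (4.2) gives
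$$B_{4L}(J)\lesssim\eta\big[\varpi_0(N(\sup J-)/L)+D_L(J)\big].$$
At most $D_L(I)/\varepsilon+n_L$ of these intervals end before $t_{j_1}$. For those, bound $\varpi_0$ by $\varepsilon$. Since $B$ is subadditive over intervals and $D$ is additive,
$$B_{4L}(I)\lesssim\eta D_L(I)+n_L+\varpi_0(N_{j_1-1}/L), \tag{4.11}$$
with a constant independent of $\eta$.

**Closing the estimate.** Let $\mathbf D$ and $\mathbf B$ be the weighted sums of $D_L$ and $B_L$ in the statement. They are finite, since $D_L+B_L\lesssim\|v\|_{Y(I)}^2$. As $7/4>3/2$, (4.10) gives $\mathbf D\lesssim\mathbf B$. By (4.11),
$$\mathbf B\lesssim\eta\mathbf D+\sum_j\Big(\frac{N_j}{\varepsilon'K}\Big)^{3/2}+\varpi\Big(\frac{N_{j_1-1}}K\Big),\qquad\varpi(r)=\sum_{i\ge0}2^{-3i/2}\varpi_0(2^ir).$$
Fix $\eta$ small and absorb the first term. ∎

## 5. The interaction Morawetz estimate

**Proposition 5.1.** The solution of Proposition 3.3 satisfies $\sum_jN_j<\infty$.

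*Proof.* In this proof, pointwise norms and inner products are those of $\mathcal H^0$. Normalize $\xi_0=0$. For large $J$ put
$$I=[0,t_J),\qquad K=C_1\Big(\sum_{j<J}N_j^{3/2}\Big)^{2/3},$$
where $C_1$ is a large constant. Proposition 4.4 and Lemma 4.2 give $D_K(I)\le1$ and $|\xi(t)|\le K/10$ on $I$. Put
$$w=P_Kv,\qquad\mathbf w=w(y)\otimes w(y'),\qquad\partial=\nabla_y-\nabla_{y'},\qquad G^-=\max(-G,0).$$
Define $\beta\in(0,\frac12]$ by $1-2\beta=(m_c/m)^{2/d}$.

**Step 1: coercivity.** Define
$$\mathcal K_\ell(t)=(1-\beta)\iint\Big\langle\frac{y-y'}\ell\Big\rangle^{-3}|\partial\mathbf w|^2\,dy\,dy'-4M\int G^-(w)\,dy.$$
This is nondecreasing in $\ell$. We claim that there are $R_0,c_0>0$ such that
$$\int_{I_j}\mathcal K_{R_0/N_j}\,dt\ge c_0\qquad\text{whenever }K\ge R_0N_j\text{ and }|\xi_j|\le K/2. \tag{5.1}$$
For $\phi$ of mass $M$ with $T(\phi)\le m_c$, Plancherel's theorem gives
$$\|\partial(\phi\otimes\phi)\|_{L^2}^2=2M\inf_{\zeta\in\mathbb R^d}\|(\nabla-i\zeta)\phi\|_0^2\in(0,\infty].$$
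If $\mu=-1$, apply (2.3) to $e^{-i\zeta\cdot y}\gamma\phi$ and average over $\gamma$. For either sign we obtain
$$4M\int G^-(\phi)\le(1-2\beta)\|\partial(\phi\otimes\phi)\|_{L^2}^2.$$
The integral in (5.1) is invariant under symmetries. If the claim failed, we could take counterexamples with $R_0\to\infty$ and $c_0\to0$ whose normalized pieces converge to some $v_\infty$. The normalized $w$ then also converge to $v_\infty$ in $C_tL^2\mathcal H^0\cap Z^0$, and are bounded in $Z^1$. So the potential terms converge. By weak lower semicontinuity and Fatou's lemma, the lower limit of the integrals is at least
$$\beta\int_0^1\|\partial(v_\infty\otimes v_\infty)\|_{L^2}^2\,dt>0.$$
This proves (5.1). We take $C_1\ge R_0$.

**Step 2: the identity.** Let $\rho=|w|^2$ and $\mathbf p=\operatorname{Im}\langle\nabla w,w\rangle$. The equation $(i\partial_t+\Delta)w=F_\infty(w)+\mathcal E$ and (2.6) give
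$$\partial_t\rho=-2\operatorname{div}\mathbf p+2\operatorname{Im}\langle\mathcal E,w\rangle,$$
$$\partial_t\mathbf p_k=\tfrac12\nabla_k\Delta\rho-2\nabla_l\operatorname{Re}\langle\nabla_kw,\nabla_lw\rangle-\alpha\nabla_kG(w)+2\operatorname{Re}\langle\nabla_kw,\mathcal E\rangle-\nabla_k\operatorname{Re}\langle\mathcal E,w\rangle.$$
For a positive Lipschitz function $\ell(t)$, let $\Psi=(\ell(t)^2+|y-y'|^2)^{1/2}$ and
$$\mathcal M(t)=\iint\nabla\Psi\cdot\mathbf p(y)\rho(y')=\tfrac12\iint\nabla\Psi\cdot\operatorname{Im}\langle\partial\mathbf w,\mathbf w\rangle.$$
Then $|\mathcal M|\lesssim\|\nabla w\|_0\lesssim K$. Integration by parts gives
$$\begin{aligned}\mathcal M'={}&\iint\Psi_{kl}\operatorname{Re}\langle\partial_k\mathbf w,\partial_l\mathbf w\rangle-\iint\Delta^2\Psi\,|\mathbf w|^2+\alpha\iint\Delta\Psi\,G(w(y))\rho(y')\\&+\tfrac12\iint\partial_t\nabla\Psi\cdot\operatorname{Im}\langle\partial\mathbf w,\mathbf w\rangle+\mathrm{Err},\end{aligned}$$
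where
$$\begin{aligned}\mathrm{Err}={}&\iint\big[2\nabla\Psi\cdot\operatorname{Re}\langle\nabla w,\mathcal E\rangle(y)+\Delta\Psi\operatorname{Re}\langle\mathcal E,w\rangle(y)\big]\rho(y')\\&+2\iint\nabla\Psi\cdot\mathbf p(y)\operatorname{Im}\langle\mathcal E,w\rangle(y').\end{aligned}$$
The weight satisfies
$$\ell^2\Psi^{-3}\le\nabla^2\Psi\le\ell^{-1},\qquad|\Delta^2\Psi|\lesssim\ell^{-3},\qquad|\partial_t\nabla\Psi|\le\ell|\ell'|\Psi^{-2}.$$
So the integrand containing $\partial_t\nabla\Psi$ is bounded by $\beta\ell^2\Psi^{-3}|\partial\mathbf w|^2+C\ell'^2\ell^{-1}|\mathbf w|^2$. Using $\alpha d=4$, we get
$$\mathcal M'\ge\ell^{-1}\big(\mathcal K_\ell-C\ell^{-2}-C\ell'^2\big)-|\mathrm{Err}|. \tag{5.2}$$

**Step 3: the error.** Assume $1/\ell\lesssim N(t)$. In Err, write $\nabla w=(\nabla-i\xi(t))w+i\xi(t)w$. By (4.3), the first part contributes $O(KD_K(t))$.

The second part and the last term of Err have the form $\int b\operatorname{Im}\langle\mathcal E,w\rangle$, with $\|b\|_\infty\lesssim K$ and $\|\nabla b\|_\infty\lesssim K/\ell$. Apply (4.4) to $P_{K/4}b$, and use $\|Q_{K/4}b\|_\infty\lesssim1/\ell$. This gives
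$$|\mathrm{Err}|\lesssim KD_K(t)+N(t)\int|\mathcal E||w|\lesssim KD_K(t)+\frac{N(t)^2}K\int W_K|w|^2.$$
Since $\|w\|_{Y(I_j)}\lesssim1$,
$$\int_I|\mathrm{Err}|\,dt\lesssim K+K^{-1}\sum_{j<J}N_j^2\lesssim K. \tag{5.3}$$

**Step 4: choice of $\ell$.** A *window* is a set of $J_0$ consecutive integers in $\{0,\dots,J\}$. Define
$$n_j=\max_{\text{windows }\mathcal J\ni j}\ \min_{i\in\mathcal J}N_i .$$
Then $C^{-J_0}N_j\le n_j\le N_j$. Each superlevel set of $(n_j)$ is a union of windows, so the layer-cake formula gives
$$\sum_{j<J}|n_{j+1}-n_j|\le\frac2{J_0}\sum_{j\le J}n_j. \tag{5.4}$$
If $n_j>n_{j+1}$, an optimal window for $j$ ends at $j$. Shifting it by one shows that $n_{j+1}=N_{j+1}$. The opposite case is symmetric. Hence, with constants independent of $J_0$, either $n_{j+1}=n_j$ or $n_j\sim n_{j+1}\sim N_j$.

Let $n(t)$ interpolate the values $n(t_j)=n_j$ linearly, and put $\ell=R/n$. For $R$ large, $\ell\ge R_0/N_j$ on $I_j$. Since $\int_{I_j}\int G^-(w)\lesssim1$, (5.1) gives
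$$\int_{I_j}n\,\mathcal K_\ell\,dt\ge c_0n_j-C|n_{j+1}-n_j|.$$
We also have
$$\int_{I_j}n\ell^{-2}\,dt\lesssim R^{-2}n_j,\qquad\int_{I_j}n\ell'^2\,dt\lesssim R^2|n_{j+1}-n_j|^2\frac{N_j^2}{n_j^3}\lesssim R^2|n_{j+1}-n_j|.$$
Fix $R$ large, and then $J_0$ large, both independent of $J$. Integrating (5.2) and using (5.3), (5.4) and $N_j\le1$, we obtain
$$\sum_{j<J}N_j\lesssim\sum_{j<J}n_j\lesssim K\lesssim\Big(\sum_{j<J}N_j\Big)^{2/3}.$$
So the partial sums are bounded. ∎

## 6. End of the proofs

### Proof of Theorem 2

Suppose $m_c<m$ in (R). Take $v$ from Proposition 3.3, and return to the notation of §4. By Proposition 5.1 and (3.1), $N_j\to0$ and $\xi_j$ converges. After a boost, $\xi_j\to0$. We claim that
$$\nabla v(t)\in L^2\mathcal H^0\ \text{ for large }t,\qquad\|\nabla v(t)\|_0\to0. \tag{6.1}$$

Fix a small $\eta$, the corresponding $\varepsilon$ from Lemma 4.3, and any $K>0$. By Proposition 4.4, if $j_0$ is large, then every $I=[t_{j_0},t_{j_1})$ is $(K,\varepsilon)$-calm and satisfies
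$$|\xi(t)|\le\sigma K\ \text{ on }I,\qquad B_L(I)\le(K/L)^{3/2}\quad(L\le4K).$$
For $h\in\mathbb R^d$, the function $z=Q_K(v(\cdot+h)-v)$ solves
$$(i\partial_t+\Delta)z=Q_K\big[e^{ih\cdot\xi(t)}\delta_hF+(e^{ih\cdot\xi(t)}-1)Q_{K/2}F\big].$$
Apply Lemma 4.3 with $\mathcal W=\frac13(W_K+W(\cdot+h))$. By (4.1) and (4.2),
$$\eta^{-1/2}\|z\|_Y+\sup_I\|z\|\lesssim\|Q_Kv(t_{j_1})\|+\|\delta_hv\|_Y+|h|K. \tag{6.2}$$
On the other hand,
$$\delta_hv=\delta_hP_{4K}^tv+Q_{4K}^t\big[e^{-ih\cdot\xi(t)}z+(e^{-ih\cdot\xi(t)}-1)Q_Kv\big].$$
By (4.9), the first term has $Y$ norm $O(|h|K)$. Also $\|Q_Kv\|_Y\lesssim B_{K/4}^{1/2}\lesssim1$. Therefore $\|\delta_hv\|_Y\lesssim|h|K+\|z\|_Y$.

For small $\eta$, the term $\|z\|_Y$ is absorbed in (6.2). As $j_1\to\infty$, compactness gives $\|Q_Kv(t_{j_1})\|\to0$. Adding the trivial bound for $P_Kv$, we find
$$\|v(t,\cdot+h)-v(t)\|\lesssim|h|K\qquad(t\ge t_{j_0}).$$
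The constant is independent of $h$ and $K$. This proves (6.1).

By (2.2), (2.3) and $T(v)<m$, the conserved quantity $\frac12\|\nabla v\|_0^2+\int G(v)$ is comparable to $\|\nabla v\|_0^2$. By (6.1) it vanishes. So $v=0$, a contradiction. ∎

### Proof of Theorem 1(1) and (2)

Suppose $m_c<m$ in (N). By Theorem 2, only the translation case of Proposition 3.2 can occur. Its limit $\phi$ lies in $\Sigma$, and $T(\phi)\le S(\phi)\le m_c$ by (2.2) and lower semicontinuity.

The solution $u$ with datum $\phi$ is bounded in $\Sigma$. Hence its $Z^0$ norm is finite on bounded intervals, and it is global by Lemma 2.1(b). Its $Z^0$ norm is infinite in both directions, so every sequence of its time translates is critical. By Proposition 3.2 and Lemma 2.1, the pieces $u(j+\cdot)$ on $[0,1]$ are bounded in $Z^1$, and are precompact modulo translations in $C_tL^2\mathcal H^0\cap Z^0$.

Steps 1 and 2 of §5 now apply to $w=P_Ku$, with
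$$N_j=1,\qquad\xi_j=0,\qquad G(a)=\tfrac\mu q\|a\|_{L^q(\Omega)}^q,\qquad\mathcal E=\mu\big(P_Kf(u)-f(w)\big).$$
The operator $A$ drops out of the local conservation laws, because $\rho$ and $\mathbf p$ are unchanged when $w$ is replaced by $e^{itA}w$.

Take $\ell$ equal to a large constant $R$. For large $K$, (5.1) and (5.2) give
$$\frac{c_0J}{2R}\le2\sup_t|\mathcal M(t)|+\int_0^J|\mathrm{Err}|\,dt.$$
Here $\mathcal M$ is bounded independently of $J$ and $K$, because $u$ is bounded in $\Sigma$.

For fixed $J$, let $K\to\infty$. Then $\mathcal E\to0$ in $L^{q'}_{t,y}\mathcal H^0$, while $w$ and $\nabla w$ stay bounded in $Z^0\cap L^\infty_tL^2\mathcal H^0$. So the error integral tends to zero. Thus $J\lesssim1$ for every $J$, which is impossible.

Hence $m_c=m$. Lemma 2.1 gives global existence, uniqueness, the spacetime bound and scattering in $\Sigma$. ∎
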